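\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}

\title{A simple counterexample to the Erd\H{o}s--S\'os\\ bipartite-link conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and S\'os conjectured that a $3$-graph whose links are all bipartite has edge density at most $1/4+o(1)$. Yang recently disproved this, reaching density $0.250000356$ with a weighted $24$-edge template checked by enumeration. We give a one-page proof of Yang's theorem that needs no enumeration. We take the cyclic triangles of one regular tournament and add two vertices of large degree. The same argument raises the density to $0.250028$.
\end{abstract}

\section{Introduction}

The \emph{link} of a vertex $x$ in a $3$-graph $H$ is the graph on $V(H)\setminus\{x\}$ whose edges are the pairs $uv$ with $\{x,u,v\}\in H$. Erd\H{o}s and S\'os conjectured that an $n$-vertex $3$-graph with bipartite links has fewer than $n^3/24$ edges \cite[p.~328]{FF}. The asymptotic form of the conjecture \cite[Section~2.9]{MPS} says that it has at most $(1/4+o(1))\binom n3$ edges. The cyclic triangles of a random or regular tournament attain density $1/4$; see \cite{FF}. Using flag algebras, Razborov \cite{R} bounded the asymptotic density above by $0.266$, and Falgas-Ravry and Vaughan \cite{FV} improved this to $0.258295$. In October 2026, Yang disproved the conjecture.

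\begin{theorem}[Yang \cite{Y}]\label{thm:yang}
For every positive integer $k$ there is a $3$-graph on $n=497k$ vertices whose links are all bipartite and whose number of edges is
\[
\left(\frac1{24}+\frac{25}{420\,903\,336}\right)n^3>\left(\frac14+0.000000356\right)\binom n3 .
\]
\end{theorem}

To our knowledge, the proof in \cite{Y} is the only previous one, and it gives the best previous lower bound. It lists $24$ triples on nine vertices, together with nine bipartitions against which the $72$ link edges must be checked. It then blows up the vertices into classes of sizes $21,7,35,162,160,7,21,35,49$ and places a tournament in each class. The edges are counted by summing $24$ triple products and nine tournament counts.

We deduce Theorem~\ref{thm:yang} from the following new construction.

\begin{theorem}\label{thm:new}
Let $s\ge1$ be odd, let $N=33s$, and let $t\ge0$ be an integer. There is a $3$-graph on $N+t$ vertices whose links are all bipartite and whose number of edges is
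\[
\frac{N^3-N}{24}+138s^2t .
\]
\end{theorem}

The first term counts the cyclic triangles of a regular tournament. Near $n=N$, the conjectured bound $n^3/24$ grows by about $N^2/8=136.125s^2$ per vertex, whereas each of our $t$ further vertices brings $138s^2$ edges. For example, $s=3$ and $t=1$ give a $3$-graph on $100$ vertices with $41\,667>100^3/24$ edges.

The proof has no table of triples or bipartitions. One argument handles the links of all tournament vertices, and the number $138$ comes from a single line of small products. We also obtain the better density $0.250028$, whose excess over $1/4$ is more than $78$ times that in Theorem~\ref{thm:yang}.

Our construction was suggested by two features of Yang's template. Eight of its vertices contain a spanning blow-up of a single triple, and the link of the ninth induces two disjoint complete bipartite graphs on one part of this blow-up. The final blow-up step below is standard and is also used in \cite{Y}. No result of \cite{Y} is assumed.

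\section{The proof}

In a tournament, $X\to Y$ means that all arcs between the sets $X$ and $Y$ are directed from $X$ to $Y$. A tournament is \emph{regular} if every vertex has equal in- and out-degree. Regular tournaments exist for every odd order $N$: put the vertices on a circle and let each beat the next $(N-1)/2$. A non-cyclic triple has exactly one vertex that beats the other two. Hence, as is classical \cite{KB}, every regular tournament of order $N$ has
\begin{equation}\label{eq:cyclic}
\binom N3-N\binom{(N-1)/2}{2}=\frac{N^3-N}{24}
\end{equation}
cyclic triangles.

\begin{proof}[Proof of Theorem~\ref{thm:new}]
\emph{The tournament.} Take disjoint sets $A,B,C,D$ of sizes $4s,3s,s,3s$. Put a regular tournament on each of the odd-sized sets $A\cup C$, $B$ and $D$, and orient the remaining pairs by
\[
A\to B\to C\to D\to A,\qquad B\to D .
\]
Among these remaining arcs, a vertex of $A\cup C$ sends $3s$ and receives $3s$, while a vertex of $B\cup D$ sends $4s$ and receives $4s$. So the resulting tournament $W$ is regular. Split its vertices into
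\[
P=A\cup D\quad\text{and}\quad Q=B\cup C,\qquad\text{so that } |P|=7s,\ |Q|=4s.
\]
Take three disjoint copies $W_1,W_2,W_3$ of $W$, with corresponding subsets $A_i,B_i$, and so on. Setting $W_1\to W_2\to W_3\to W_1$ gives a regular tournament $T$ of order $N=33s$.

\medskip
\emph{The new vertices.} Write $XY$ for the complete bipartite graph between $X$ and $Y$. Let $G$ be the graph on $V(T)$ that is the union of
\begin{equation}\label{eq:G}
A_iB_i,\ \ C_iD_i\quad(i=1,2,3)\qquad\text{and}\qquad P_1Q_2,\ \ P_2P_3,\ \ Q_3Q_1 .
\end{equation}
Each edge of $G$ inside $W_i$ joins $P_i$ to $Q_i$. So $G$ is bipartite, with sides $P_1\cup P_2\cup Q_3$ and $Q_1\cup Q_2\cup P_3$. Its number of edges is
\[
\bigl(3(4\cdot3+1\cdot3)+7\cdot4+7\cdot7+4\cdot4\bigr)s^2=138s^2 .
\]
Add a set $Z$ of $t$ new vertices. Let $H$ consist of the cyclic triangles of $T$ and all triples $\{z,u,v\}$ with $z\in Z$ and $uv\in G$. By \eqref{eq:cyclic}, $H$ has the stated number of edges.

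\medskip
\emph{The links.} The link of a vertex of $Z$ is $G$ together with isolated vertices, so it is bipartite.

Now let $x\in W_i$. Since $A_i\to B_i$ and $C_i\to D_i$, the $G$-neighbours of $x$ inside $W_i$ are either all out-neighbours or all in-neighbours of $x$. Name the out- and in-neighbourhoods of $x$ in $W_i$ as $I,I'$, in whichever order puts these $G$-neighbours in $I$. By \eqref{eq:G}, the $G$-neighbours of $x$ outside $W_i$ all lie in one of the other two copies of $W$. Call that copy $U$ and the remaining copy $U'$.

No cyclic triangle has exactly two vertices in one copy of $W$, because the third vertex would beat both or lose to both. So a cyclic triangle through $x$ gives a link edge between $I$ and $I'$ or between $U$ and $U'$. Every other edge of the link of $x$ joins $I\cup U$ to $Z$. Hence the link of $x$ is bipartite, with sides
\[
I\cup U\qquad\text{and}\qquad I'\cup U'\cup Z. \qedhere
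\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yang}]
Theorem~\ref{thm:new} with $s=15$ and $t=2$ gives a $3$-graph with bipartite links on $497$ vertices with
\[
\frac{495^3-495}{24}+138\cdot15^2\cdot2=5\,053\,620+62\,100=5\,115\,720
\]
edges. Replace each vertex by $k$ clones, and each edge by the $k^3$ corresponding triples. Every new link is a blow-up of an old link together with isolated vertices, so it is bipartite. We now have $n=497k$ vertices and $5\,115\,720\,k^3$ edges.

Theorem~\ref{thm:yang} asks for exactly $(497^3+175)k^3/24=5\,115\,152\,k^3$ edges. Delete the surplus, which keeps all links bipartite. The inequality in the theorem follows from $n^3>6\binom n3$ and $150/420\,903\,336>0.000000356$.
\end{proof}

\section{Remarks}

\paragraph{The improved bound.} Keep the surplus edges instead of deleting them, and add fewer than $497$ isolated vertices to reach any given order $n$. Since $6\cdot5\,115\,720/497^3>0.250028$, for all sufficiently large $n$ there is an $n$-vertex $3$-graph with bipartite links and more than $0.250028\binom n3$ edges. We have not optimised this constant.

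\paragraph{Where the gain comes from.} In a regular tournament, exactly half of the arcs across any cut go each way. Suppose that a new vertex $z$ were added to $T$ as an ordinary tournament vertex, beating $P_1\cup P_2\cup Q_3$ and losing to the rest. It would lie in $18s\cdot15s/2=135s^2$ cyclic triangles. Its link would agree with $G$ between the copies of $W$, and would have $|P||Q|/2=14s^2$ edges inside each copy.

Inside each copy, $G$ uses instead the $15s^2$ arcs $A\to B$ and $C\to D$, which cross the cut $(P,Q)$ in \emph{opposite} directions. This is allowed because, before $Z$ is added, the link of $x\in W_i$ has no edge between $W_i$ and the other two copies. Its two pieces can therefore be $2$-coloured independently. Gaining $s^2$ edges in each copy raises $135s^2$ to $138s^2$, past the threshold $N^2/8$.

\end{document}
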